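\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the sharp Sobolev thresholds for rotating
Navier--Stokes equations with fractional horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Wang and Wu recently classified the spaces $H^s(\R^3)$, $s>0$, in
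which the Navier--Stokes--Coriolis equations with horizontal dissipation
of order $2\alpha$, $0<\alpha\le1$, are well-posed. Well-posedness holds
for $s\ge5/2-2\alpha$ except at $(\alpha,s)=(1,1/2)$, and norm inflation
occurs in every other case. We give a short, self-contained proof of
their two theorems, including global existence and the convergence rate
under rapid rotation. The positive results follow from one trilinear
estimate, valid for all $\alpha$ and proved without dyadic
decompositions, which bounds the nonlinearity by the width of a
frequency triangle. Below the critical index, inflation comes from an
explicit long vortex tube. At the endpoint we use a different mechanism
from the original one. Each horizontal slice of a thin layer follows a
Cole--Hopf solution of the planar Burgers equation, whose $L^2$ norm can
grow by an arbitrary factor. The same trilinear estimate, used in
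$H^{1/2+\delta}$, controls the error, so no analytic norms are needed.
\end{abstract}

\section{Introduction}

This paper concerns a rotating incompressible fluid in $\R^3$ whose
viscosity is fractional and acts only horizontally. Feng, Wang and Wu
\cite{FWW} decided, for every order of dissipation and every $s>0$,
whether the Cauchy problem is well-posed in $H^s$. Our purpose is to give
a simpler proof of their classification.

Write $x=(x_h,x_3)\in\R^2\times\R$ and $\Lambda_h=(-\Delta_h)^{1/2}$, and
let $H^s_\sigma$ be the space of real divergence-free fields in
$H^s(\R^3)$. Given $\nu>0$, $0<\alpha\le1$ and $\Omega\in\R$, the
equations are
\begin{equation}\label{eq:NSC}
 \left\{
 \begin{aligned}
 &\partial_tu+\nu\Lambda_h^{2\alpha}u+\Omega e_3\times u
       +u\cdot\nabla u+\nabla p=0,\\
 &\dv u=0,\qquad u|_{t=0}=u_0.
 \end{aligned}
 \right.
\end{equation}
Without rotation, the homogeneous Sobolev norm left invariant by the
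scaling of \eqref{eq:NSC} has order
\[
 s_c=\frac52-2\alpha.
\]
The proof is simplified in three places.

\begin{itemize}
\item \emph{One nonlinear estimate for all $\alpha$.}
In \cite{FWW} the energy estimate is proved by separate paraproduct
arguments for $\alpha<1/2$, $\alpha=1/2$, $1/2<\alpha<1$ and $\alpha=1$,
and the difference estimate by three more. Here all of them follow from
Lemma~\ref{lem:trilinear}, which uses only the Cauchy--Schwarz, H\"older
and Sobolev inequalities.
\item \emph{A local theory without smallness.}
That lemma has the form of Ladyzhenskaya's inequality. Uniqueness and
continuous dependence then follow from Gronwall's lemma for solutions of
any size, with no splitting into a smooth background and a small
remainder.
\item \emph{An explicit mechanism at the endpoint.}
At $(\alpha,s)=(1,1/2)$, \cite{FWW} builds a multi-parameter shear flow
and proves its stability in conormal analytic spaces with a shrinking
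radius. We use a Cole--Hopf solution and one Sobolev energy estimate.
\end{itemize}

Apart from standard inequalities and compactness, the only result we
quote is the classical local existence of smooth solutions. In
particular, the Strichartz estimate and the Euler norm inflation that
\cite{FWW} takes from the literature are proved here in the form needed.

\subsection{Related work}

For $\alpha=1$, existence in anisotropic Sobolev spaces and global
existence under fast rotation go back to Chemin, Desjardins, Gallagher
and Grenier \cite{CDGG}. We follow their strategy, as \cite{FWW} does, of
subtracting a frequency-localized linear wave that is small by a $TT^*$
argument. Iftimie \cite{Iftimie} proved uniqueness by estimating
differences with $-1/2$ vertical derivatives, and Paicu \cite{Paicu}
treated the critical Besov space. Our use of $H^{-1/2}$ is an isotropic
version of that idea. Combining a weak Lipschitz bound with control of
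high frequencies is the method of Bona and Smith \cite{BS}; versions with
Fourier weights appear in Burq, Liu and Zhang \cite{BLZ} and in
\cite{FWW}. For earlier small-data results with $\alpha<1$, see the
references in \cite{FWW}.

The factor $|\xi\times\eta|$ that we extract from the nonlinearity is
familiar from null forms \cite{KM} and from triad interactions
\cite{Waleffe}. Sharp Strichartz estimates for the Coriolis group are due
to Koh, Lee and Takada \cite{KLT}. Polar coordinates were used for such
phases by Elgindi and Widmayer \cite{EW} and by Guo, Huang, Pausader and
Widmayer \cite{GHPW}, who also note the $\sin t/t$ decay of radial data
that underlies Lemma~\ref{lem:dispersion}.

Luo \cite{Luo} proved norm inflation for the Euler equations in $H^s$,
$0<s<5/2$, by letting a thin vortex ring mix its swirl. The mechanism is
that of the two-and-a-half-dimensional flows in \cite{DM,BT}.
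Section~\ref{sec:subcritical} is a variant of Luo's construction in which
the ring is replaced by a straight tube that varies slowly along its
axis, in the spirit of \cite{CG}. The rescaling that transfers inflation
to \eqref{eq:NSC} is from \cite{FWW}.

At the endpoint we keep two ideas of \cite{FWW}. Data spread over many
vertical scales can be small in $H^{1/2}$ and large on $\{x_3=0\}$; and
under reflection symmetry, vertical transport can be written as
$(u_3/x_3)\,x_3\partial_3$. Our profiles are logarithmic cutoffs of
Moser's type \cite{Moser}, and the explicit Burgers solutions are those
of Hopf and Cole \cite{Hopf,Cole}. Radial expansion also drives the
recent, otherwise different, construction of Chen and Xie \cite{CX} for
the fully viscous equations in $L^p$, $2<p<3$.

\subsection{Main results}

Let $\PP$ be the Leray projector and let
$S_\Omega(t)=e^{-\nu t\Lambda_h^{2\alpha}}e^{-t\Omega\PP(e_3\times\cdot)}$
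be the linear flow. We denote by $X^s_T$ the space of
$u\in C([0,T];H^s_\sigma)$ for which
\[
 \|u\|_{X^s_T}=\sup_{0\le t\le T}\|u(t)\|_{H^s}
      +\sqrt\nu\,\|\Lambda_h^\alpha u\|_{L^2(0,T;H^s)}
\]
is finite, with the time interval $[0,\infty)$ when $T=\infty$. Solutions
are understood in the sense of distributions. The following statements
are Theorems~1.1 and~1.2 of \cite{FWW}.

\begin{theorem}[Local and conditional global well-posedness]\label{thm:wp}
Let $\nu>0$, and assume
\begin{equation}\label{eq:range}
 0<\alpha<1,\ \ s\ge s_c,\qquad\text{or}\qquad \alpha=1,\ \ s>\tfrac12.
\end{equation}
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item Let $\Omega\in\R$. Each element of $H^s_\sigma$ has a neighborhood
$\mathcal U\subset H^s_\sigma$ and a time $T>0$ such that \eqref{eq:NSC}
has a solution $u\in X^s_T$ for all $u_0\in\mathcal U$, and
$u_0\mapsto u$ is continuous from $\mathcal U$ to $X^s_T$. For any
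$T'>0$, two solutions in $X^s_{T'}$ with the same datum coincide.

\item There is $c_{s,\alpha}>0$, independent of $\nu$ and $\Omega$, such
that the solution is global when $\|u_0\|_{H^s}\le c_{s,\alpha}\nu$. In
that case $\|u\|_{X^s_\infty}\le2\|u_0\|_{H^s}$.

\item For every $u_0\in H^s_\sigma$ there is
$\Omega_0=\Omega_0(u_0,\nu,\alpha,s)$ such that the solution $u^\Omega$
is global and belongs to $X^s_\infty$ when $|\Omega|\ge\Omega_0$.
Furthermore,
\[
 \lim_{|\Omega|\to\infty}\|u^\Omega-S_\Omega(\cdot)u_0\|_{X^s_\infty}=0.
\]

\item Suppose also that $\widehat u_0$ is supported in
$\Sigma_{R,\kappa}=\{|\xi|\le R,\ |\xi_h|\ge\kappa\}$, where
$R>\kappa>0$, and let $0<\gamma<1/2$. Then
\[
 \|u^\Omega-S_\Omega(\cdot)u_0\|_{X^s_\infty}\le C_\gamma|\Omega|^{-\gamma}
 \qquad\text{for }|\Omega|\ge\Omega_\gamma,
\]
with $C_\gamma$ and $\Omega_\gamma$ depending only on
$\gamma,s,\alpha,\nu,R,\kappa$ and $\|u_0\|_{H^s}$.
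\end{enumerate}
\end{theorem}

\begin{theorem}[Norm inflation in the remaining cases]\label{thm:ip}
Let $\nu>0$, $0<\alpha\le1$ and $\Omega\in\R$. Assume that $0<s<s_c$ or
that $(\alpha,s)=(1,1/2)$. Given $\varepsilon,B,T_0>0$, there is a
divergence-free $u_0\in C_c^\infty(\R^3;\R^3)$ whose classical solution
exists on an interval $[0,t_*]$, $0<t_*<T_0$, and satisfies
\[
 \|u_0\|_{H^s}<\varepsilon,\qquad \|u(t_*)\|_{\dot H^s}>B.
\]
In particular, for no $T>0$ does the classical solution map extend to a
map from an $H^s_\sigma$ neighborhood of zero to $C([0,T];H^s_\sigma)$
that is continuous at zero.
\end{theorem}

\subsection{Outline of the proof}

Three interacting frequencies form a triangle. By incompressibility, the
kernel of the nonlinear energy term is controlled by the smallest
altitude of that triangle. This altitude is at most the length of any
side, and at most the sum of the horizontal lengths of any two sides.
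Interpolating between these two bounds gives the trilinear estimate of
Section~\ref{sec:prelim}. Section~\ref{sec:wp} deduces
Theorem~\ref{thm:wp}, and Section~\ref{sec:subcritical} proves
Theorem~\ref{thm:ip} for $s<s_c$.

Section~\ref{sec:endpoint} treats the endpoint. The approximate solution
is a horizontal field $V$ that depends on $x_3$ only through
$\tau=\delta\log(1/|x_3|)$ and solves the planar Burgers equation for
each $\tau$. The pressure is negligible because $V$ lives in a thin
layer, and vertical transport is small because
$x_3\partial_3=-\delta\partial_\tau$. The squared $H^{1/2}$ norm of $V$
is asymptotic to a multiple of $\delta\int\|\partial_\tau V\|_{L^2(\R^2)}^2d\tau$,
so it inherits the $L^2$ growth of the Burgers flow. In $H^{1/2+\delta}$
the field $V$ has size $\delta^{1/2}$, while the constant in the
trilinear estimate has size $\delta^{-1/2}$. The stability estimate is
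therefore uniform in $\delta$. This produces a tiny solution with a large
amplification ratio, and adding distant translates brings its initial
norm up to order $\varepsilon$.

\section{Preliminaries and nonlinear estimates}\label{sec:prelim}

The Fourier transform is unitary, $D=-i\nabla$,
$\jb\xi=(1+|\xi|^2)^{1/2}$ and $H^\infty=\bigcap_kH^k$. We abbreviate
\[
 \Lambda=\Lambda_h^\alpha.
\]
For a positive function $m$ on $[0,\infty)$ we write $m(\xi)=m(|\xi|)$
and $\|f\|_m=\|m(D)f\|_2$. The associated inner product is
$(\cdot,\cdot)_m$, and $\|\cdot\|_{X^m_T}$ is defined like
$\|\cdot\|_{X^s_T}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:interp}
 \|\Lambda^{1/2}f\|_m^2\le\|f\|_m\|\Lambda f\|_m.
\end{equation}
System \eqref{eq:NSC} is equivalent to
\begin{equation}\label{eq:proj}
 \partial_tu+\mathcal Lu+\PP(u\cdot\nabla u)=0,\qquad
 \mathcal L=\nu\Lambda^2+\Omega\PP(e_3\times\cdot),
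\end{equation}
and $(\mathcal Lf,f)_m=\nu\|\Lambda f\|_m^2$ if $\dv f=0$. In particular,
$\|S_\Omega(t)f\|_{H^s}\le\|f\|_{H^s}$ and
$\|S_\Omega(\cdot)f\|_{X^s_\infty}\le2\|f\|_{H^s}$.

We use the following classical fact. For $\nu\ge0$, $\Omega\in\R$ and
$u_0\in H^\infty_\sigma$, equation \eqref{eq:proj} has a unique maximal
solution $u\in C^1([0,T^*);H^\infty_\sigma)$, and $\|u(t)\|_{H^3}$ is
unbounded if $T^*<\infty$. The energy method of \cite[Chapter~3]{MB}
applies unchanged, since $\mathcal L$ commutes with Fourier multipliers
and is nonnegative in the energy. We call these \emph{smooth solutions}.

In this section and the next, $(\alpha,s)$ satisfies \eqref{eq:range}.
In particular $s>1/2$.

\subsection{A trilinear estimate}

Throughout, $\xi+\eta+\zeta=0$, and $\iint$ denotes integration in
$d\xi\,d\eta$. Put
\[
 N=\max(|\xi|,|\eta|,|\zeta|),\qquad d=\frac{|\xi\times\eta|}{N}.
\]
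Since $\xi\times\eta=\eta\times\zeta=\zeta\times\xi$, the quantity $d$ is
symmetric in the three frequencies. The component of $\eta$ orthogonal to
$\xi$ has length $Nd/|\xi|$, so
\begin{equation}\label{eq:null}
 |c\cdot\eta|=|c\cdot\zeta|\le\frac{Nd}{|\xi|}\,|c|
 \qquad\text{if }c\in\mathbb C^3,\ c\cdot\xi=0.
\end{equation}
Clearly $d\le|\xi|$. The identity
$\eta\times\zeta=(\eta_h,0)\times\zeta+\eta_3e_3\times(\zeta_h,0)$ gives
$d\le|\eta_h|+|\zeta_h|$. Hence
\begin{equation}\label{eq:width}
 d\le|\xi|^{1-\alpha}\bigl(|\eta_h|^\alpha+|\zeta_h|^\alpha\bigr).
\end{equation}
Define the symmetric form
\[
 I(f,g_1,g_2)=\iint d\,|\widehat f(\xi)|\,|\widehat g_1(\eta)|\,
                     |\widehat g_2(\zeta)|
\]
and the constant
\[
 A^2=\sup_{\xi_h\ne0}\ |\xi_h|^{2-2\alpha}
        \int_\R|\xi|^{2-2\alpha}\jb\xi^{-2s}\,d\xi_3.
\]
This is where \eqref{eq:range} enters. If $\alpha<1$, use
$\jb\xi^{-2s}\le|\xi|^{-2s_c}$ and substitute $\xi_3=|\xi_h|y$. If
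$\alpha=1$, use $\jb\xi\ge\jb{\xi_3}$. We find
\begin{equation}\label{eq:A}
 A^2\le\int_\R\jb y^{2\alpha-3}dy<\infty\quad(\alpha<1),\qquad
 A^2\le2+\frac2{2s-1}\quad(\alpha=1).
\end{equation}

\begin{lemma}\label{lem:trilinear}
With a constant $C$ depending only on $\alpha$,
\[
 I(f,g_1,g_2)\le CA\,\|\Lambda^{1/2}f\|_{H^s}
 \Bigl(\|\Lambda g_1\|_2\|\Lambda^{1/2}g_2\|_2
       +\|\Lambda^{1/2}g_1\|_2\|\Lambda g_2\|_2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $F(\xi_h)=\int|\xi|^{1-\alpha}|\widehat f(\xi)|\,d\xi_3$ and
$G_j(\xi_h)=\|\widehat g_j(\xi_h,\cdot)\|_{L^2(\R)}$. By
\eqref{eq:width} and Cauchy--Schwarz in $\eta_3$,
\[
 I(f,g_1,g_2)\le\int_{\R^2}\!\int_{\R^2}F(\xi_h)
   \bigl(|\eta_h|^\alpha+|\zeta_h|^\alpha\bigr)
   G_1(\eta_h)G_2(\zeta_h)\,d\xi_h\,d\eta_h.
\]
Consider the term with $|\eta_h|^\alpha$; the other is symmetric. It is a
constant times the integral over $\R^2$ of the product of three inverse
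Fourier transforms. Apply H\"older's inequality with exponents
$4/\alpha$, $2$, $4/(2-\alpha)$ and the planar embeddings
$\dot H^{1-\alpha/2}\subset L^{4/\alpha}$ and
$\dot H^{\alpha/2}\subset L^{4/(2-\alpha)}$. This bounds the term by
\[
 C\bigl\||\xi_h|^{1-\alpha/2}F\bigr\|_2\,
   \|\Lambda g_1\|_2\,\|\Lambda^{1/2}g_2\|_2.
\]
Finally, Cauchy--Schwarz in $\xi_3$ gives
$|\xi_h|^{1-\alpha}F(\xi_h)\le A\|\jb\xi^s\widehat f(\xi_h,\cdot)\|_{L^2(\R)}$,
so the first norm is at most $A\|\Lambda^{1/2}f\|_{H^s}$.
\end{proof}

\subsection{Weighted energy estimates}

For real fields $a,b$ with $\dv a=0$, Plancherel's formula reads
\[
 (a\cdot\nabla b,b)_m=\frac{i}{(2\pi)^{3/2}}\iint
 \bigl(\widehat a(\xi)\cdot\eta\bigr)
 \bigl(\widehat b(\eta)\cdot\widehat b(\zeta)\bigr)m(\zeta)^2.
\]
The factor $\widehat a(\xi)\cdot\eta$ changes sign when $\eta$ and
$\zeta$ are exchanged. If the integral converges absolutely, we may
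symmetrize and use \eqref{eq:null} to get
\begin{equation}\label{eq:sym}
 |(a\cdot\nabla b,b)_m|\le\iint_{|\eta|\le|\zeta|}\frac{Nd}{|\xi|}\,
 \bigl|m(\zeta)^2-m(\eta)^2\bigr|\,
 |\widehat a(\xi)|\,|\widehat b(\eta)|\,|\widehat b(\zeta)|.
\end{equation}
On this region $N\le2|\zeta|$.

Call $m$ a \emph{weight of order} $k\ge1$ if $m(\rho)$ is nondecreasing
and $m(\rho)/\rho^k$ is nonincreasing. For example, $\jb\rho^r$ is one
when $0\le r\le k$. For $r\in\R$ set
\[
 Q_r(a,b)=\|\Lambda^{1/2}a\|_{H^s}\|\Lambda^{1/2}b\|_{H^r}\|\Lambda b\|_{H^r}
          +\|\Lambda a\|_{H^s}\|\Lambda^{1/2}b\|_{H^r}^2.
\]
By \eqref{eq:interp} and Young's inequality, for every $\mu>0$,
\begin{equation}\label{eq:young}
 Q_r(a,b)\le\mu\|\Lambda b\|_{H^r}^2
 +C_\mu\bigl(1+\|a\|_{H^s}^2\bigr)\|\Lambda a\|_{H^s}^2\|b\|_{H^r}^2.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $a,b\in H^\infty_\sigma$ and let $m$ be a weight of order $k$. Then
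\begin{align}
 |(b\cdot\nabla b,b)_m|
   &\le CA\,\|\Lambda^{1/2}b\|_{H^s}\|\Lambda^{1/2}b\|_m\|\Lambda b\|_m,
   \label{eq:self-m}\\
 |(b\cdot\nabla b,b)_{H^s}|&\le C_0A\,\|b\|_{H^s}\|\Lambda b\|_{H^s}^2,
   \label{eq:self-s}\\
 |(a\cdot\nabla b,b)_{H^s}|&\le CA\,Q_s(a,b).
   \label{eq:transport}
\end{align}
The first constant depends only on $\alpha$ and $k$, and the other two
only on $\alpha$ and $\max(s,1)$.
\end{lemma}

\begin{proof}
For $|\eta|\le|\zeta|$ we have
\[
 0\le m(\zeta)^2-m(\eta)^2
 \le m(\zeta)^2\Bigl(1-\frac{|\eta|^{2k}}{|\zeta|^{2k}}\Bigr)
 \le2k\,m(\zeta)^2\frac{|\xi|}{|\zeta|}.
\]
Also $m(\zeta)\le2^k(m(\xi)+m(\eta))$, because
$|\zeta|\le2\max(|\xi|,|\eta|)$. The kernel in \eqref{eq:sym} is
therefore at most $C_k\,d\,m(\zeta)(m(\eta)+m(\xi))$, and
\[
 |(a\cdot\nabla b,b)_m|\le
 C_kI\bigl(a,m(D)b,m(D)b\bigr)+C_kI\bigl(b,m(D)a,m(D)b\bigr).
\]
Lemma~\ref{lem:trilinear} gives \eqref{eq:self-m} when $a=b$, and
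\eqref{eq:transport} when $m(\rho)=\jb\rho^s$. Estimate \eqref{eq:self-s}
follows from \eqref{eq:self-m} and \eqref{eq:interp}.
\end{proof}

\subsection{The difference estimate}

If $a,b\in H^s_\sigma$, then $a\otimes b\in L^{3/2}\subset H^{-1/2}$ and
$a\cdot\nabla b=\dv(a\otimes b)\in H^{-3/2}$. The $H^{-1/2}$ inner
product extends to a pairing of $H^{-3/2}$ with $H^{1/2}$, so the next
statement makes sense without extra regularity.

\begin{lemma}\label{lem:difference}
For $a,b\in H^s_\sigma$,
\[
 |(a\cdot\nabla b,b)_{H^{-1/2}}|+|(b\cdot\nabla a,b)_{H^{-1/2}}|
 \le CA\,Q_{-1/2}(a,b)+C\|a\|_{H^s}\|b\|_{H^{-1/2}}^2.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the frequency of $a$ and $\zeta$ that of the last factor.
By incompressibility the derivative may be placed on the last factor.
Both pairings are thus integrals of
$|\widehat a(\xi)||\widehat b(\eta)||\widehat b(\zeta)|$ against kernels
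bounded by $1$, and they converge absolutely since $H^{1/2}\subset L^3$.

In the second pairing, the region $|\eta|\le1$ has
$\jb\zeta\le2\jb\xi$ and contributes at most
\[
 C\|\widehat b\|_{L^1(|\eta|\le1)}\|a\|_{H^{1/2}}\|b\|_{H^{-1/2}}
 \le C\|a\|_{H^s}\|b\|_{H^{-1/2}}^2.
\]
For $|\eta|\ge1$, \eqref{eq:null} bounds its kernel by
$Nd/(|\eta|\jb\zeta)\le2Nd/(\jb\eta\jb\zeta)$. The kernel in
\eqref{eq:sym} for the first pairing has the same bound, since
$|\jb\eta^{-1}-\jb\zeta^{-1}|\le|\xi|/(\jb\eta\jb\zeta)$. With
$f=\jb D^{-1/2}b$, it remains to estimate
\[
 \iint\frac{Nd}{\jb\eta^{1/2}\jb\zeta^{1/2}}\,
   |\widehat a(\xi)|\,|\widehat f(\eta)|\,|\widehat f(\zeta)|.
\]
By symmetry we may assume $|\eta|\le|\zeta|$. Then, as $s\ge1/2$,
\[
 \frac{N}{\jb\eta^{1/2}\jb\zeta^{1/2}}
 \le2\Bigl(\frac{\jb\zeta}{\jb\eta}\Bigr)^{1/2}
 \le2\Bigl(1+\frac{\jb\xi}{\jb\eta}\Bigr)^{1/2}
 \le4\Bigl(1+\frac{\jb\xi^s}{\jb\eta^s}\Bigr).
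\]
So the integral is at most $CI(a,f,f)+CI(\jb D^{-s}f,\jb D^sa,f)$, and
Lemma~\ref{lem:trilinear} applies.
\end{proof}

\section{Local well-posedness and conditional global existence}
\label{sec:wp}

Constants in this section may depend on $\nu,\alpha,s$ unless we say
otherwise. They never depend on $\Omega$.

\subsection{A priori bounds and uniqueness}

For a solution $u$, let
\[
 K(t)=\int_0^t\|\Lambda^{1/2}u\|_{H^s}^4\,dt'\le\nu^{-1}\|u\|_{X^s_t}^4,
\]
where the inequality comes from \eqref{eq:interp}.

\begin{proposition}\label{prop:apriori}
\textup{(a)} If $u$ is a smooth solution on $[0,T]$ and $m$ is a weight
of order $k$, then
\begin{equation}\label{eq:tame}
 \|u\|_{X^m_T}\le2e^{C_kK(T)}\|u(0)\|_m.
\end{equation}
In particular, a smooth solution continues as long as $K$ stays bounded.

\textup{(b)} If $T<\infty$ and $u,\tilde u$ are solutions of norm at most
$M$ in $X^s_T$, then
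\begin{equation}\label{eq:lip}
 \|u-\tilde u\|_{X^{-1/2}_T}\le C_{M,T}\|u(0)-\tilde u(0)\|_{H^{-1/2}}.
\end{equation}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:self-m}, \eqref{eq:interp} and Young's inequality,
\[
 \frac d{dt}\|u\|_m^2+\nu\|\Lambda u\|_m^2
 \le C_k\|\Lambda^{1/2}u\|_{H^s}^4\|u\|_m^2.
\]
Gronwall's lemma gives \eqref{eq:tame}. For the last assertion take
$m(\rho)=\jb\rho^3$.

(b) The difference $z=u-\tilde u$ solves
$\partial_tz+\mathcal Lz+\PP(u\cdot\nabla z+z\cdot\nabla\tilde u)=0$.
Thus $z\in C([0,T];H^{1/2})\cap C^1([0,T];H^{-3/2})$, and the $H^{-1/2}$
energy identity holds. Lemma~\ref{lem:difference} and \eqref{eq:young}
give
\[
 \frac d{dt}\|z\|_{H^{-1/2}}^2+\nu\|\Lambda z\|_{H^{-1/2}}^2
 \le C_M\bigl(1+\|\Lambda u\|_{H^s}^2+\|\Lambda\tilde u\|_{H^s}^2\bigr)
       \|z\|_{H^{-1/2}}^2.
\]
Apply Gronwall's lemma again.
\end{proof}

\subsection{Existence and continuous dependence}

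For $R\ge1$ define
\[
 m_R(\rho)=\jb\rho^s\min\bigl(1,\jb\rho/R\bigr).
\]
This is a weight of order $s+1$ for every $R$, and it equals $\jb\rho^s$
when $\jb\rho\ge R$. If $f\in H^s$, then $\|f\|_{m_R}\le\|f\|_{H^s}$, and
$\|f\|_{m_R}\to0$ as $R\to\infty$ by dominated convergence. The next
proposition reduces all existence statements to bounds on smooth
solutions.

\begin{proposition}\label{prop:closure}
Fix $M,T<\infty$. Let $\mathcal D\subset H^\infty_\sigma$ be the set of
data whose smooth solutions exist on $[0,T]$ with $\|u\|_{X^s_T}\le M$,
and let $\overline{\mathcal D}$ be its closure in $H^s$. The solution map
extends continuously from $\overline{\mathcal D}$ to $X^s_T$, and its
values are solutions.
\end{proposition}

\begin{proof}
We have $\jb\rho^s\le m_R(\rho)+R^{s+1/2}\jb\rho^{-1/2}$. For
$u_0,\tilde u_0\in\mathcal D$, estimates \eqref{eq:tame} and
\eqref{eq:lip} therefore give
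\begin{equation}\label{eq:modulus}
 \|u-\tilde u\|_{X^s_T}\le C_{M,T}\Bigl(\|u_0\|_{m_R}+\|\tilde u_0\|_{m_R}
     +R^{s+1/2}\|u_0-\tilde u_0\|_{H^s}\Bigr)
\end{equation}
for all $R\ge1$. If data in $\mathcal D$ converge to $u_0$ in $H^s$,
their solutions satisfy
$\limsup_{n,l\to\infty}\|u_n-u_l\|_{X^s_T}\le2C_{M,T}\|u_0\|_{m_R}$.
Letting $R\to\infty$ shows that they converge in $X^s_T$. The limit is a
solution, since $u_n\otimes u_n$ converges in $C([0,T];L^1)$. Estimate
\eqref{eq:modulus} passes to $\overline{\mathcal D}$ and gives continuity
in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}\textup{(i)}]
Uniqueness follows from \eqref{eq:lip}. For existence, note that
\[
 \|\Lambda^{1/2}f\|_{H^s}\le R^{\alpha/2}\|f\|_{H^s}+\|\Lambda^{1/2}f\|_{m_R}.
\]
As long as a smooth solution satisfies $K(t)\le1$, we deduce from
\eqref{eq:interp} and \eqref{eq:tame} that
\[
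 K(t)\le C_1\bigl(tR^{2\alpha}\|u_0\|_{H^s}^4+\|u_0\|_{m_R}^4\bigr),
\]
with $C_1$ independent of $R$. The set
\[
 \mathcal U=\bigl\{u_0\in H^s_\sigma:
   C_1\bigl(TR^{2\alpha}\|u_0\|_{H^s}^4+\|u_0\|_{m_R}^4\bigr)<1\bigr\}
\]
is open and bounded. It contains any prescribed datum if we take $R$
large and then $T$ small. For $u_0\in\mathcal U\cap H^\infty$, continuity
of $K$ and Proposition~\ref{prop:apriori}(a) show that the smooth
solution exists on $[0,T]$ with $K(T)\le1$. These solutions are bounded
in $X^s_T$ by \eqref{eq:tame}, so Proposition~\ref{prop:closure} applies.
\end{proof}

\begin{remark}
Continuous dependence extends to any compact interval of existence. The
orbit of a solution is compact in $H^s$, so it is covered by finitely
many of the sets $\mathcal U$, and (i) can be iterated with a fixed time
step.
\end{remark}

\subsection{Estimates for the localized linear flow}

In the next two lemmas $v=S_\Omega(\cdot)v_0$, where $v_0\in H^s_\sigma$
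has Fourier support in $\Sigma_{R,\kappa}$.

\begin{lemma}\label{lem:dispersion}
For $0<\gamma<1/2$ and $\Omega\ne0$,
\[
 \int_0^\infty\|v(t)\|_\infty\,dt
   \le C_{\gamma,R,\kappa}|\Omega|^{-\gamma}\|v_0\|_2.
\]
\end{lemma}

\begin{proof}
On $\xi^\perp$ the symbol of $\PP(e_3\times\cdot)$ is $\xi_3/|\xi|$ times
the rotation $c\mapsto|\xi|^{-1}\xi\times c$, which has orthogonal
eigenspaces with eigenvalues $\pm i$. It therefore suffices to bound,
from $L^2$ to $L^1_tL^\infty_x$, the scalar multipliers $W(t)$ with
symbols
\[
 \chi(\xi)\,e^{-\nu t|\xi_h|^{2\alpha}}e^{\pm i\Omega t\xi_3/|\xi|}.
\]
Here $\chi\in C_c^\infty(\{\xi_h\ne0\})$ is real and equals one on
$\Sigma_{R,\kappa}$. Choose $\beta\in C_c^\infty((0,\infty))$, supported
in $[r_0,r_1]$, with $\beta(|\xi|)=1$ on the support of $\chi$. In polar
coordinates,
\[
 \Gamma_\tau(x):=\int\beta(|\xi|)e^{i(x\cdot\xi+\tau\xi_3/|\xi|)}d\xi
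 =4\pi\int_{r_0}^{r_1}\beta(r)r^2\,
      \frac{\sin|rx+\tau e_3|}{|rx+\tau e_3|}\,dr.
\]
Since $|\sin y|\le|y|^{1-2\gamma}$, we get, with $q=x_3/\tau$,
\[
 |\Gamma_\tau(x)|\le C|\tau|^{-2\gamma}\int_{r_0}^{r_1}|1+rq|^{-2\gamma}dr
 \le C|\tau|^{-2\gamma}.
\]
Indeed, the integrand is bounded if $|q|\le1/(2r_1)$. Otherwise it is at
most $C|r+1/q|^{-2\gamma}$, and $2\gamma<1$.

The operator $W(t)W(t')^*$ is, up to a constant, convolution with
$\Gamma_{\pm\Omega(t-t')}$ followed by the multiplier
$\chi^2e^{-\nu(t+t')|\xi_h|^{2\alpha}}$. This symbol has fixed compact
support, and its derivatives of order at most four are
$O(e^{-c(t+t')})$. Its kernel is thus $O(e^{-c(t+t')})$ in $L^1$. If
$\sup_t\|f(t)\|_1\le1$, it follows that
\[
 \Bigl\|\int_0^\infty W(t)^*f(t)\,dt\Bigr\|_2^2
 \le C\int_0^\infty\!\!\int_0^\infty
    \frac{e^{-c(t+t')}}{|\Omega(t-t')|^{2\gamma}}\,dt\,dt'
 \le C|\Omega|^{-2\gamma}.
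\]
The lemma follows by duality.
\end{proof}

\begin{lemma}\label{lem:smooth-coeff}
For real $f\in H^\infty$, at each time,
\[
 \|f\cdot\nabla v\|_{H^s}\le C_R\|v\|_\infty\|f\|_{H^s},\qquad
 |(v\cdot\nabla f,f)_{H^s}|\le C_R\|v\|_\infty\|f\|_{H^s}^2.
\]
\end{lemma}

\begin{proof}
We separate variables in the symbol, following Coifman and Meyer
\cite{CM}. Put $g=\jb D^sf$. Since $(v\cdot\nabla g,g)_{L^2}=0$, it is
enough to bound $\jb D^s(f\cdot\nabla v)$ and
$\jb D^s(v\cdot\nabla f)-v\cdot\nabla g$ in $L^2$. Up to constants, their
components are sums of terms
\[
 \iint e^{ix\cdot(\xi+\eta)}b(\xi,\eta)\,\widehat v_i(\xi)\widehat g_j(\eta),
 \qquad
 b=\xi_j\frac{\jb{\xi+\eta}^s}{\jb\eta^s}\quad\text{or}\quad
 b=\eta_i\Bigl(\frac{\jb{\xi+\eta}^s}{\jb\eta^s}-1\Bigr).
\]
Multiply $b$ by a smooth cutoff in $\xi$ equal to one for $|\xi|\le R$.
Then $b$ and all its $\xi$-derivatives are bounded uniformly in $\eta$.
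Hence $b(\xi,\eta)=\int e^{iy\cdot\xi}\,\tilde b(y,\eta)\,dy$ with
$|\tilde b(y,\eta)|\le C_R\jb y^{-4}$. Each term is a multiple of
$\int v_i(\cdot+y)\,\tilde b(y,D)g_j\,dy$, whose $L^2$ norm is at most
$C_R\|v\|_\infty\|g\|_2$.
\end{proof}

\subsection{Small data and rapid rotation}

Let $c_0=1/(2C_0A)$, with $C_0$ from \eqref{eq:self-s}. This constant
depends only on $s$ and $\alpha$.

\begin{proposition}\label{prop:global}
Let $v$ be as above and let $w_0\in H^s_\sigma$. Define
\[
 \mathcal E=2C_R\bigl(c_0\nu+\|v_0\|_{H^s}\bigr)\int_0^\infty\|v(t)\|_\infty\,dt.
\]
If $\|w_0\|_{H^s}+\mathcal E<c_0\nu$, then the solution with datum
$v_0+w_0$ is global, and
\begin{equation}\label{eq:global}
 \|u-v\|_{X^s_\infty}\le2\bigl(\|w_0\|_{H^s}+\mathcal E\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $w_0\in H^\infty$. The field $w=u-v$ solves
\[
 \partial_tw+\mathcal Lw
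 +\PP\bigl(w\cdot\nabla w+v\cdot\nabla w+(w+v)\cdot\nabla v\bigr)=0.
\]
Let $E(t)^2=\|w(t)\|_{H^s}^2+\nu\int_0^t\|\Lambda w\|_{H^s}^2$. While
$\|w\|_{H^s}\le c_0\nu$, estimate \eqref{eq:self-s} absorbs the term
$w\cdot\nabla w$ into half of the dissipation, and
Lemma~\ref{lem:smooth-coeff} gives
\[
 \frac12\frac d{dt}E^2\le2C_R\bigl(c_0\nu+\|v_0\|_{H^s}\bigr)\|v\|_\infty E.
\]
Thus $E\le\|w_0\|_{H^s}+\mathcal E<c_0\nu$, and by continuity this holds
throughout the lifespan. Proposition~\ref{prop:apriori}(a) shows that $u$
is global, and \eqref{eq:global} follows. For general $w_0$, approximate
by smooth fields and apply Proposition~\ref{prop:closure} on each finite
interval. The resulting solutions agree by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}\textup{(ii)--(iv)}]
For (ii), take $v_0=0$ and $c_{s,\alpha}=c_0/2$. For (iv), take $w_0=0$;
then $\mathcal E\le C_\gamma|\Omega|^{-\gamma}$ by
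Lemma~\ref{lem:dispersion}.

For (iii), let $v_0=\mathbf 1_{\Sigma_{R,\kappa}}(D)u_0$ and
$w_0=u_0-v_0$. Then $\|w_0\|_{H^s}\to0$ as $R\to\infty$ and $\kappa\to0$.
Fix $R,\kappa$ with $\|w_0\|_{H^s}<c_0\nu$. By
Lemma~\ref{lem:dispersion}, $\mathcal E\to0$ as $|\Omega|\to\infty$. Hence
$u^\Omega\in X^s_\infty$ for large $|\Omega|$, and
\[
 \limsup_{|\Omega|\to\infty}\|u^\Omega-S_\Omega(\cdot)u_0\|_{X^s_\infty}
 \le4\|w_0\|_{H^s}.
\]
The left side does not depend on $R,\kappa$, so it is zero.
\end{proof}

\section{Norm inflation below the critical index}\label{sec:subcritical}

\subsection{Reduction to a model equation}

The two lemmas of this subsection also serve at the endpoint. The first
is the usual stability of smooth solutions.

\begin{lemma}\label{lem:stability}
Let $\nu\ge0$, $\Omega\in\R$, $u_0\in H^\infty_\sigma$, and let
$U\in C^1([0,T];H^\infty_\sigma)$ satisfy $\|U(t)\|_{W^{4,\infty}}\le M$.
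Put
\[
 \mathcal R=\partial_tU+\mathcal LU+\PP(U\cdot\nabla U),\qquad
 \mathcal E=\|u_0-U(0)\|_{H^3}+\int_0^T\|\mathcal R\|_{H^3}\,dt.
\]
There is $C$, depending only on $M$ and $T$, such that if
$C\mathcal E<1$, then the smooth solution with datum $u_0$ exists on
$[0,T]$ and $\sup_t\|u-U\|_{H^3}\le C\mathcal E$.
\end{lemma}

\begin{proof}
The field $w=u-U$ solves
$\partial_tw+\mathcal Lw+\PP(u\cdot\nabla w+w\cdot\nabla U)=-\mathcal R$.
Differentiate up to three times and take $L^2$ inner products. The term
with $\mathcal L$ is nonnegative and the top-order transport term
cancels. With the $H^3$ norm defined by derivatives, Leibniz's rule and
Sobolev's inequality give
\[
 \frac d{dt}\|w\|_{H^3}\le C\bigl(M+\|w\|_{H^3}\bigr)\|w\|_{H^3}
       +\|\mathcal R\|_{H^3}.
\]
Apply Gronwall's lemma while $\|w\|_{H^3}\le1$, and then the continuation
criterion.
\end{proof}

\begin{lemma}\label{lem:reduction}
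Let $0<s\le s_c$. Put $\nu_*=0$ if $s<s_c$ and $\nu_*=\nu$ if $s=s_c$.
Suppose that \eqref{eq:proj}, with viscosity $\nu_*$ and no rotation, has
a smooth solution $U$ on some interval $[0,T]$ with
\[
 \|U(0)\|_{H^s}<\varepsilon,\qquad\|U(T)\|_{\dot H^s}>B.
\]
Then the conclusion of Theorem~\ref{thm:ip} holds for these
$\varepsilon,B$ and all $\Omega,T_0$.
\end{lemma}

\begin{proof}
Divergence-free fields in $C_c^\infty$ are dense in $H^3_\sigma$: remove
the low frequencies, write the field as a curl, and approximate the
potential in $H^4$. Take such a field $V_0$ close to $U(0)$ in $H^3$. Let
$V_\lambda$ be the smooth solution with datum $V_0$ and parameters
\[
 \nu_\lambda=\nu\lambda^{s-s_c},\qquad\Omega_\lambda=\Omega\lambda^{s-5/2}.
\]
These tend to $\nu_*$ and $0$ as $\lambda\to\infty$, so the residual of
$U$ in this equation tends to zero. By Lemma~\ref{lem:stability} and
$s<3$, we can fix $V_0$ with $\|V_0\|_{H^s}<\varepsilon$ so that, for all
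large $\lambda$, $V_\lambda$ exists on $[0,T]$ and
$\|V_\lambda(T)\|_{\dot H^s}>B$. Now
\[
 u(t,x)=\lambda^{3/2-s}V_\lambda(\lambda^{5/2-s}t,\lambda x)
\]
solves \eqref{eq:NSC} with the given $\nu$ and $\Omega$. For
$\lambda\ge1$ this dilation preserves the $\dot H^s$ norm and does not
increase the $H^s$ norm. Finally, $t_*=T\lambda^{s-5/2}<T_0$ for large
$\lambda$.
\end{proof}

\subsection{A long vortex tube}

\begin{proof}[Proof of Theorem~\ref{thm:ip} for $0<s<s_c$]
Here the model is the Euler equation, which is invariant under
$u\mapsto\lambda u(\lambda t,x)$. By Lemma~\ref{lem:reduction}, it is
therefore enough to find smooth Euler solutions for which
$\|u(T)\|_{\dot H^s}/\|u(0)\|_{H^s}$ is arbitrarily large, with no
restriction on $T$.

Let $(r,\phi)$ be polar coordinates for $x_h$ and let
$x^\perp=(-x_2,x_1,0)$. Fix $g,\omega\in C_c^\infty((0,\infty))$ with
$g\not\equiv0$ and $\omega(r)=r$ on the support of $g$. Fix also
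$\chi\in C_c^\infty(\R)$ equal to one on $[0,1]$. For $L\ge1$ put
$\chi_L=\chi(x_3/L)$ and
\[
 \Theta=\chi_L\,g(r)\sin\bigl(\phi-t\chi_L\omega(r)\bigr),\qquad
 U^0=\chi_L\omega\,x^\perp+\partial_\phi\Theta\,e_3,\qquad
 U=U^0-\partial_3\Theta\,x^\perp.
\]
Since $\dv(fx^\perp)=\partial_\phi f$, the field $U$ is divergence-free.
Since $(\partial_t+\chi_L\omega\partial_\phi)\Theta=0$ and
$x^\perp\cdot\nabla x^\perp=-(x_h,0)$, we have
\[
 \partial_tU^0+U^0_h\cdot\nabla_hU^0=(\nabla_hq,0),\qquad
 q=\chi_L^2\int_r^\infty\omega(\rho)^2\rho\,d\rho.
\]
Every remaining term of $\partial_tU+U\cdot\nabla U-\nabla q$ contains a
derivative $\partial_3$ of a smooth function of $(t,x_h,x_3/L)$. On a
fixed interval $[0,T]$, this field and its derivatives are thus $O(1/L)$
on a set of volume $O(L)$, and zero elsewhere. So the residual is
$O(L^{-1/2})$ in $H^3$, while $\|U\|_{W^{4,\infty}}$ is bounded uniformly
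in $L$. By Lemma~\ref{lem:stability}, for large $L$ the Euler solution
with datum $U(0)$ exists on $[0,T]$ and
$\|u(T)-U(T)\|_{H^3}\le C_TL^{-1/2}$.

We have $\|U(0)\|_{H^s}\le C\sqrt L$ with $C$ independent of $T$ and $L$.
For $0\le x_3\le L$, the third component of $U(T)$ is
$f_T=g(r)\cos(\phi-Tr)$. Therefore
$\|U(T)\|_{\dot H^s}\ge\sqrt L\,\|f_T\|_{\dot H^s(\R^2)}$, and
\[
 \liminf_{L\to\infty}\frac{\|u(T)\|_{\dot H^s}}{\|u(0)\|_{H^s}}
 \ge C^{-1}\|f_T\|_{\dot H^s(\R^2)}.
\]
The functions $f_T$ have a common compact support and the same nonzero
$L^2$ norm. They tend weakly to zero as $T\to\infty$, by the
Riemann--Lebesgue lemma. Since $s>0$, Rellich's theorem forces
$\|f_T\|_{\dot H^s}\to\infty$.
\end{proof}

\section{Norm inflation at the horizontal-Laplacian endpoint}
\label{sec:endpoint}

Now $\alpha=1$, so $\Lambda=\Lambda_h$. By Lemma~\ref{lem:reduction} we
may take $\Omega=0$. Fix a smooth function $\theta:\R\to[0,1]$ that
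vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$.

\subsection{Growth for the planar Burgers equation}

For $0\le\varphi\in C_c^\infty(\R^2)$, the Cole--Hopf formula
$v=-2\nu\nabla_h\log(e^{\nu t\Delta_h}e^\varphi)$ gives a solution of
\begin{equation}\label{eq:burgers}
 \partial_tv+v\cdot\nabla_hv=\nu\Delta_hv,\qquad v(0)=-2\nu\nabla_h\varphi.
\end{equation}
It is smooth in $t\ge0$ with values in $H^\infty(\R^2)$, because
$e^{\nu t\Delta_h}e^\varphi=1+e^{\nu t\Delta_h}(e^\varphi-1)\ge1$. Its
$L^2$ norm can grow by any factor.

\begin{lemma}\label{lem:burgers}
The ratio
\[
 \mathcal G(\varphi)=
 \frac{\|\nabla_h\log(e^{\nu\Delta_h}e^\varphi)\|_{L^2(\R^2)}}
      {\|\nabla_h\varphi\|_{L^2(\R^2)}}
\]
is unbounded on the set of nonzero, nonnegative
$\varphi\in C_c^\infty(\R^2)$.
\end{lemma}

\begin{proof}
Let $\varphi_\ell(x_h)=\theta(\ell^{-1}\log(1/|x_h|))$. This function
takes values in $[0,1]$, equals one near the origin, and satisfies
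$\|\nabla_h\varphi_\ell\|_2^2=2\pi\|\theta'\|_2^2/\ell$. Fix $\ell$ and
let $\mu\to\infty$. The integral of $e^{\mu\varphi_\ell}-1$ is comparable
to $e^\mu$. Hence, locally uniformly in $y\in\R^2$,
\begin{align*}
 \bigl(e^{\nu\Delta_h}e^{\mu\varphi_\ell}\bigr)(\sqrt\mu\,y)
 &=1+\frac1{4\pi\nu}\int_{\R^2}\bigl(e^{\mu\varphi_\ell(x_h)}-1\bigr)
          e^{-|\sqrt\mu\,y-x_h|^2/4\nu}\,dx_h\\
 &=1+\exp\Bigl(\mu\Bigl(1-\frac{|y|^2}{4\nu}\Bigr)+O(\sqrt\mu)\Bigr).
\end{align*}
So $\mu^{-1}\log(e^{\nu\Delta_h}e^{\mu\varphi_\ell})(\sqrt\mu\,y)$
converges locally uniformly to $(1-|y|^2/4\nu)_+$, whose Dirichlet
integral is $2\pi$. The planar Dirichlet integral is dilation invariant
and lower semicontinuous under this convergence. Therefore
\[
 \liminf_{\mu\to\infty}\mathcal G(\mu\varphi_\ell)^2
 \ge\frac{2\pi}{\|\nabla_h\varphi_\ell\|_2^2}=\frac{\ell}{\|\theta'\|_2^2},
\]
and $\ell$ is arbitrary.
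\end{proof}

\subsection{Logarithmic vertical profiles}

For $0<\delta\le1/4$ we apply Section~\ref{sec:prelim} with
$s=1/2+\delta$ and normalize the norm by
\[
 \|f\|_*=\delta^{-1/2}\|f\|_{H^s}.
\]
Its inner product is $(\cdot,\cdot)_*$. From now on, all constants are
independent of $\delta$. By \eqref{eq:A}, $A\le2\delta^{-1/2}$.
Consequently \eqref{eq:self-s} and \eqref{eq:transport} hold for the
normalized norm with absolute constants in place of $C_0A$ and $CA$. We
need two more inequalities of this kind.

\begin{lemma}\label{lem:product}
One has
\begin{equation}\label{eq:product}
 \|fg\|_*\le C\|f\|_*\|\jb{D_h}^2g\|_*.
\end{equation}
If $u\in H^\infty_\sigma$ and $u_3=0$ on $\{x_3=0\}$, then
\begin{equation}\label{eq:hardy}
 \|u_3/x_3\|_*\le2\|\Lambda u\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Write $L^p_hL^q_3$ for the mixed norm in which the vertical norm is taken
first. From $\jb{\xi+\eta}^s\le\jb\xi^s+\jb\eta^s$ and Young's
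convolution inequality,
\[
 \|fg\|_{H^s}\le\|f\|_{H^s}\|\widehat g\|_{L^1_hL^1_3}
      +\|\widehat f\|_{L^2_hL^1_3}\|\jb\xi^s\widehat g\|_{L^1_hL^2_3}.
\]
By Cauchy--Schwarz, an $L^1_3$ norm is at most $A$ times the $L^2_3$ norm
with weight $\jb\xi^s$. Likewise an $L^1_h$ norm is at most $C$ times the
$L^2_h$ norm with weight $\jb{\xi_h}^2$. This proves \eqref{eq:product}.

For \eqref{eq:hardy}, incompressibility gives
$u_3/x_3=-\int_0^1(\dv_hu_h)(x_h,\lambda x_3)\,d\lambda$. A change of
variables in $\xi_3$ shows that
$\|f(x_h,\lambda x_3)\|_*\le\lambda^{-1/2}\|f\|_*$ for $0<\lambda\le1$.
Now integrate in $\lambda$.
\end{proof}

By a \emph{profile} we mean a $C^1$ map $g:\R\to H^1(\R^2)$, possibly
vector-valued, that vanishes on $(-\infty,1]$ and is constant on
$[2,\infty)$. It defines a function on $\R^3$ by
\[
 g^\delta(\cdot,x_3)=g\bigl(\delta\log(1/|x_3|)\bigr).
\]
This function vanishes for $|x_3|\ge e^{-1/\delta}$ and does not depend
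on $x_3$ for $|x_3|\le e^{-2/\delta}$.

\begin{lemma}\label{lem:profile}
For a profile $g$, with $C$ depending only on
$\sup_\tau\|g'(\tau)\|_{H^1}$,
\begin{equation}\label{eq:profile-bounds}
 \|\jb{D_h}g^\delta\|_2\le Ce^{-1/(2\delta)},\qquad\|g^\delta\|_*\le C.
\end{equation}
Moreover, for an absolute constant $c_1>0$,
\begin{equation}\label{eq:profile-limit}
 \lim_{\delta\to0}\delta^{-1}\|g^\delta\|_{H^{1/2}}^2
 =\lim_{\delta\to0}\delta^{-1}\|g^\delta\|_{\dot H^{1/2}}^2
 =c_1\int_1^2\|g'(\tau)\|_2^2\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the thickness of the support. In the
Gagliardo formula
\[
 \||D_3|^{1/2}g^\delta\|_2^2=\frac1{2\pi}\int_\R\!\int_\R
 \frac{\|g^\delta(\cdot,z)-g^\delta(\cdot,z')\|_2^2}{|z-z'|^2}\,dz\,dz',
\]
substitute $z=\pm e^{-\tau/\delta}$ and $z'=\pm e^{-\tau/\delta-y}$.
Summing over the four choices of signs gives
\[
 \delta^{-1}\||D_3|^{1/2}g^\delta\|_2^2
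 =\frac1\pi\int_\R\frac{y^2\cosh y}{\sinh^2y}
   \int_\R\Bigl\|\frac{g(\tau+\delta y)-g(\tau)}{\delta y}\Bigr\|_2^2d\tau\,dy.
\]
The inner integral is at most $\int\|g'\|_2^2$ and converges to it as
$\delta\to0$. The function $y^2\cosh y/\sinh^2y$ is integrable. Since
$|\xi_3|\le|\xi|\le\jb\xi\le|\xi_3|+\jb{\xi_h}$, dominated convergence
and the first bound prove \eqref{eq:profile-limit}. They also show that
$\|g^\delta\|_{H^{1/2}}\le C\delta^{1/2}$.

Finally, $\partial_3g^\delta=-\delta(g')^\delta/x_3$ is supported in
$|x_3|\ge e^{-2/\delta}$, so $\|g^\delta\|_{H^1}\le Ce^{1/\delta}$. By
interpolation,
\[
 \|g^\delta\|_{H^{1/2+\delta}}
 \le\|g^\delta\|_{H^{1/2}}^{1-2\delta}\|g^\delta\|_{H^1}^{2\delta}
 \le C\delta^{1/2-\delta}\le C\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The approximate solution and its stability}

Fix a nonzero $\varphi$ as in Lemma~\ref{lem:burgers}; constants may now
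depend on $\varphi$ and $\nu$. For $0\le t\le1$ define
\[
 \mathcal V(t,\tau)=-2\nu\nabla_h\log\bigl(e^{\nu t\Delta_h}e^{\theta(\tau)\varphi}\bigr),
 \qquad V(t)=\bigl(\mathcal V(t,\cdot)^\delta,0\bigr).
\]
The map $\mathcal V$ is smooth in $(t,\tau)$ with values in
$H^\infty(\R^2)$, and it is a profile in $\tau$. So
$V\in C^1([0,1];H^\infty)$. Since $V_3=0$, equation \eqref{eq:burgers}
gives
\begin{equation}\label{eq:V}
 \partial_tV+V\cdot\nabla V=\nu\Delta_hV.
\end{equation}
Let $U=\PP V$ and $G=V-U=\nabla\Delta^{-1}\dv_hV_h$. Then
$|\widehat G|\le|\xi_h||\widehat V|/|\xi|$. As
$\jb\xi|\xi_h|/|\xi|\le\jb{\xi_h}$, we have the pointwise bounds
\[
 |\xi||\widehat G|\le|\xi_h||\widehat V|,\qquad
 \jb\xi^s|\widehat G|\le\jb{\xi_h}|\widehat V|.
\]
Also $x_3\partial_3V=-\delta\,((\partial_\tau\mathcal V)^\delta,0)$. Apply
\eqref{eq:profile-bounds} to the profiles $\jb{D_h}^3\mathcal V$ and
$\jb{D_h}^2\partial_\tau\mathcal V$, and use
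$\delta^{-1/2}e^{-1/(2\delta)}\le C\delta$. We obtain, uniformly for
$0\le t\le1$,
\begin{equation}\label{eq:V-bounds}
 \begin{aligned}
 \|\jb{D_h}^3V\|_*+\|\jb{D_h}U\|_*+\|\jb{D_h}^2\nabla G\|_*&\le C,\\
 \|\jb{D_h}^2(x_3\partial_3V)\|_*+\|\jb{D_h}G\|_*&\le C\delta.
 \end{aligned}
\end{equation}

\begin{proposition}\label{prop:endpoint}
For small $\delta$, the smooth solution of \eqref{eq:proj} with
$\alpha=1$, $\Omega=0$ and datum $U(0)$ exists on $[0,1]$, and
\[
 \sup_{0\le t\le1}\|u(t)-V(t)\|_{H^{1/2}}\le C\delta^{3/2}.
\]
\end{proposition}

\begin{proof}
The reflection $f\mapsto(f_1,f_2,-f_3)(x_h,-x_3)$ fixes $V$, commutes
with $\PP$ and preserves the equation. By uniqueness it fixes $u$, so
$u_3=0$ on $\{x_3=0\}$.

Let $w=u-U$, so that $w(0)=0$ and $u=V-G+w$. Subtracting the projection
of \eqref{eq:V} from the equation for $u$ gives
\[
 \partial_tw-\nu\Delta_hw+\PP(w\cdot\nabla w+U\cdot\nabla w+F)=0,
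\]
where
\begin{align*}
 F&=(u-V)\cdot\nabla V-u\cdot\nabla G\\
  &=(w-G)_h\cdot\nabla_hV+\frac{u_3}{x_3}\,x_3\partial_3V
     -(w-G)\cdot\nabla G-V_h\cdot\nabla_hG.
\end{align*}
Estimate the four products by \eqref{eq:product}, placing $\jb{D_h}^2$ on
$\nabla_hV$, $x_3\partial_3V$, $\nabla G$ and $V_h$, respectively. With
\eqref{eq:hardy} and \eqref{eq:V-bounds}, this yields
\[
 \|F\|_*\le C\bigl(\|w\|_*+\delta+\delta\|\Lambda w\|_*\bigr).
\]
The normalized forms of \eqref{eq:self-s}, \eqref{eq:transport} and
\eqref{eq:young}, together with \eqref{eq:V-bounds}, give
\[
 |(w\cdot\nabla w,w)_*|\le C_2\|w\|_*\|\Lambda w\|_*^2,\qquad
 |(U\cdot\nabla w,w)_*|\le\frac\nu8\|\Lambda w\|_*^2+C\|w\|_*^2.
\]
As long as $t\le1$ and $\|w\|_*\le\nu/(4C_2)$, we conclude that
\[
 \frac d{dt}\|w\|_*^2+\nu\|\Lambda w\|_*^2\le C\bigl(\|w\|_*^2+\delta^2\bigr),
\]
and hence $\|w(t)\|_*^2+\nu\int_0^t\|\Lambda w\|_*^2\le C\delta^2$. For
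small $\delta$ this improves the assumed bound, so it holds at all times
$t\le1$ in the lifespan. In particular $\|u\|_{X^s_t}$ stays bounded, and
Proposition~\ref{prop:apriori}(a) shows that $u$ exists on $[0,1]$.
Finally,
$\|u-V\|_{H^{1/2}}\le\delta^{1/2}(\|w\|_*+\|G\|_*)\le C\delta^{3/2}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:ip} for $(\alpha,s)=(1,1/2)$]
Let $u$ be the solution in Proposition~\ref{prop:endpoint}. We have
$\partial_\tau\mathcal V(0,\tau)=-2\nu\theta'(\tau)\nabla_h\varphi$. Since
$\mathcal V(1,1)=0$, Cauchy--Schwarz gives
\[
 \int_1^2\|\partial_\tau\mathcal V(1,\tau)\|_2^2\,d\tau
 \ge\|\mathcal V(1,2)\|_2^2
 =4\nu^2\|\nabla_h\log(e^{\nu\Delta_h}e^\varphi)\|_2^2.
\]
Proposition~\ref{prop:endpoint} and \eqref{eq:profile-limit} now show
that
\[
 \lim_{\delta\to0}\|u(0)\|_{H^{1/2}}=0,\qquad
 \lim_{\delta\to0}\frac{\|u(1)\|_{\dot H^{1/2}}}{\|u(0)\|_{H^{1/2}}}
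 \ge\frac{\mathcal G(\varphi)}{\|\theta'\|_2}.
\]
By Lemma~\ref{lem:burgers} we can choose $\varphi$, and then $\delta$, so
that
\[
 0<\|u(0)\|_{H^{1/2}}<\frac\varepsilon2,\qquad
 \|u(1)\|_{\dot H^{1/2}}>\frac{2B}\varepsilon\|u(0)\|_{H^{1/2}}.
\]
Let $n$ be the least integer with
$\sqrt n\,\|u(0)\|_{H^{1/2}}\ge\varepsilon/2$. Then
\begin{equation}\label{eq:n}
 \sqrt n\,\|u(0)\|_{H^{1/2}}<\varepsilon,\qquad
 \sqrt n\,\|u(1)\|_{\dot H^{1/2}}>B.
\end{equation}

With $u$ and $n$ fixed, put $u^j(t,x)=u(t,x-jLe_1)$ and
$U_L=\sum_{j=1}^nu^j$. This field is bounded in $W^{4,\infty}$ uniformly
in $L$, and its residual is $\sum_{i\ne j}\PP(u^i\cdot\nabla u^j)$. For
each $t$ the residual tends to zero in $H^3$ as $L\to\infty$, as one sees
by approximating $u(t)$ in $H^4$ by compactly supported fields. By
dominated convergence it tends to zero in $L^1(0,1;H^3)$.
Lemma~\ref{lem:stability} shows that, for large $L$, the smooth solution
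$u_L$ with datum $U_L(0)$ exists on $[0,1]$, and
$\|u_L(1)-U_L(1)\|_{H^3}\to0$.

The cross terms in the squared norms of $U_L(0)$ and $U_L(1)$ tend to
zero by the Riemann--Lebesgue lemma. Thus $\|u_L(0)\|_{H^{1/2}}$ and
$\|u_L(1)\|_{\dot H^{1/2}}$ converge to the two left-hand sides in
\eqref{eq:n}. For large $L$, the solution $u_L$ satisfies the hypothesis
of Lemma~\ref{lem:reduction}, which completes the proof.
\end{proof}

\end{document}
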